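\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Flux}{\operatorname{Flux}}

\begin{document}
\title{On the ergodicity of ring exchange in pyrochlore ice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ice states of the pyrochlore lattice, that is, Eulerian orientations of the diamond lattice, under the move which reverses a directed hexagon. This move is the dynamics of quantum spin ice, and it preserves the \emph{flux}. Hermele, Fisher and Balents raised the question of how far it is from being ergodic among the states of zero flux. We prove that:\\
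$\bullet$ Away from saturation, the flux is the only invariant which survives the addition of neutral layers.\\
$\bullet$ On long tori, one class contains all but an exponentially small fraction of the states of zero flux.\\
$\bullet$ On large tori of any aspect ratio, including cubical ones, this class has the full residual entropy of ice.
\end{abstract}

\section{Introduction}

An \emph{ice state} of a $4$-regular graph is an orientation in which two edges enter and two edges leave each vertex. Ice states go back to Pauling's estimate of the residual entropy of water ice~\cite{Pauling}. On the square lattice they are well understood. Lieb~\cite{Lieb} computed their entropy. Height functions show that, in a simply connected region, any two states with the same boundary values are joined by reversals of directed faces; see Luby, Randall and Sinclair~\cite{LRS} and, for general planar graphs, Felsner~\cite{Felsner}.

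In three dimensions the central example is the diamond lattice, whose edges are the sites of the pyrochlore lattice. Its shortest cycles are hexagons, and a \emph{flip} (or ring exchange) reverses a directed hexagon. Hermele, Fisher and Balents~\cite{HFB} derived this move as the effective dynamics of an easy-axis pyrochlore antiferromagnet. It has since become the standard model of quantum spin ice; see e.g.~\cite{Shannon}. The Hamiltonian has one block for each \emph{class} of states connected by flips.

On a torus, flips preserve the homology class of a state, called its \emph{flux}. The analysis in~\cite{HFB} samples the states of zero flux by flips, and the authors point out that it is unclear whether this is justified. On the smallest torus they found one class of $384$ states and $12$ \emph{frozen} states, which admit no flip. They left open whether, on larger tori, the remaining states break into several classes.

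Related models give reasons for concern. Dimer coverings of the diamond lattice have a hidden conserved parity~\cite{Sikora}. Domino tilings of three-dimensional regions have a second invariant, the twist, which survives refinement~\cite{FKMS}, and on long cylinders the twist is normally distributed~\cite{Sal2}. Further results on local moves for dimers appear in~\cite{HLT,Steinegger}. In other constrained systems the largest class is an exponentially small fraction of its symmetry sector, a phenomenon known as strong Hilbert space fragmentation~\cite{Sala}. We know of no earlier result which excludes hidden invariants, or an exponential loss of this kind, for pyrochlore ice.

Our main result excludes both. We regard the diamond lattice as a pile of honeycomb \emph{layers} joined by vertical edges. A \emph{slab} is an ice state on several consecutive layers, and a \emph{pattern} records the directions of the vertical edges at one level. A \emph{neutral} layer is a particular layer of zero flux which copies its bottom pattern to its top. For even $L,N\ge4$, let $\Omega$ be the set of ice states of the torus with $L\times L\times N$ primitive cells, and let $\Omega_0$ be the set of those with zero flux. Let $\cC\subset\Omega_0$ be the class of the state made of neutral layers with a checkerboard pattern.

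\begin{theo}\label{main}
Let $L,N\ge 4$ be even.
\begin{enumerate}
\item[(a)] Consider two slabs of equal height with the same bottom pattern and the same top pattern, neither of them constant. They can be joined by flips, after enough neutral layers are attached underneath, if and only if they have the same flux.
\item[(b)] For each $L$ there are $m$ and $c>0$ such that $\cC$ contains every state of $\Omega_0$ with $m$ consecutive neutral layers, and
\[ |\cC|\ge(1-e^{-cN})\,|\Omega_0| \qquad\text{for all large } N. \]
\item[(c)] As $L$ and $N$ tend to infinity, at any relative speed,
\[ \log|\cC|=\log|\Omega|-o(L^2N). \]
\end{enumerate}
\end{theo}

By item (c), any property which fails for a fraction of $\Omega$ that is exponentially small in the volume holds for almost all states of $\cC$. Some exceptional states must be allowed, since $\Omega_0$ contains at least $2^{L^2-O(L)}$ frozen ones (Example~\ref{frozen}). The theorem does not classify every state. In particular, we do not decide whether all unfrozen states of zero flux lie in $\cC$, and for $L=N$ we do not prove that $|\cC|/|\Omega_0|$ tends to $1$.

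Several ingredients have precedents. Reversing a cycle by local moves along a surface which it bounds is the method of Freire, Klivans, Milet and Saldanha~\cite{FKMS} for dominoes; our surfaces are ladders. Adding trivial floors to a cylinder, and deducing statements about almost all tilings of long cylinders, is due to Saldanha~\cite{Sal1,Sal2}. A block which travels through arbitrary configurations is a familiar device for kinetically constrained lattice gases~\cite{BT}.

Section~\ref{prelim} sets up the notation. In Section~\ref{hops} we connect slabs with a free bottom surface, using an auxiliary move. Sections~\ref{ladders} and~\ref{words} show that neutral layers can imitate a free surface. Items (a) and (b) are proved in Section~\ref{conn}, and item (c) in Section~\ref{entropy}. The last section lists some open questions.

\section{Preliminaries}\label{prelim}

\subsection{The Diamond Lattice}

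Let $G$ be the square grid on $(\ZZ/L)^2$, with unit vectors $e_1,e_2$. Its vertices are called \emph{sites}. The diamond torus has a \emph{lower} vertex $a(x,k)$ and an \emph{upper} vertex $b(x,k)$ for each site $x$ and each $k\in\ZZ/N$. The edges
\[ a(x,k)\,b(x,k),\qquad b(x,k)\,a(x,k+1) \]
form the \emph{column} $x$, and those of the second kind are called \emph{vertical}. The remaining edges are the \emph{cross edges}
\[ a(x,k)\,b(x+e_1,k),\qquad a(x,k)\,b(x+e_2,k). \]

Nearby columns form \emph{ladders} of two kinds. If $y=x+e_i$, the \emph{straight ladder} between columns $x$ and $y$ has the edges $a(x,k)\,b(y,k)$ as its \emph{rungs}. If $y=x+e_1-e_2$, the \emph{diagonal ladder} between them has as rungs the paths
\[ a(x,k)\;b(x+e_1,k)\;a(y,k),\qquad b(x,k)\;a(x-e_2,k)\;b(y,k). \]
Thus diagonal rungs pass alternately through the columns of the two common neighbors of $x$ and $y$. Two consecutive rungs of any ladder bound a hexagon. This gives all four hexagons of each primitive cell.

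\subsection{Slabs and Flux}

The vertices with a given $k$ span a honeycomb graph on a two-dimensional torus. A \emph{slab} of height $h$ is an orientation of all edges which meet $h$ consecutive honeycombs, satisfying the ice rule at each of their vertices. A \emph{layer} is a slab of height one. Flips of a slab use only hexagons whose vertices lie in the slab.

A \emph{pattern} is a function from sites to $\{+1,-1\}$. The vertical edges at any level define a pattern, with $+1$ for an edge pointing up. By the ice rule, all patterns of a slab have the same sum. Slabs can be moved to any height, and placed on each other when their patterns agree.

The $i$-th \emph{seam} of $G$ consists of the edges $\{x,x+e_i\}$ with $x_i=L-1$.

\begin{definition}
The \emph{flux} of a slab $P$ is the vector $\Flux(P)\in\ZZ^2$ whose $i$-th coordinate counts the cross edges over the $i$-th seam, with sign $+1$ for those pointing in the direction $e_i$ and $-1$ for the others. The flux of a state of the torus consists of this vector, summed over all $N$ layers, together with the sum of any of its patterns.
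\end{definition}

Hexagons are contractible, so flips preserve the flux. Since $L$ is even, the flux of a slab lies in $(2\ZZ)^2$.

A pattern is \emph{$\ell$-mixed} if every ball of radius $\ell$ in $G$ contains both signs. Every nonconstant pattern is $L$-mixed.

\begin{lemma}\label{mixed}
Let $p$ be $\ell$-mixed. If $p'$ has the same sum as $p$ and differs from it at no more than $t$ sites, then $p'$ is $(t+1)(2\ell+1)$-mixed.
\end{lemma}

\begin{proof}
Fix a site $x$. If a geodesic of length $t(2\ell+1)$ starts at $x$, then $t+1$ disjoint balls of radius $\ell$ are centered on it, and $p'=p$ on one of them. Otherwise all of $G$ is within distance $t(2\ell+1)$ of $x$, and $p'$ is nonconstant because it has the same sum as $p$.
\end{proof}

\subsection{Neutral Layers}

The cross edges form zigzag cycles: the \emph{zigzag} $Z(r,k)$ passes through the vertices $a(x,k)$ with $x_1+x_2=r$ and the vertices $b(y,k)$ with $y_1+y_2=r+1$. Its \emph{default} orientation makes it a directed cycle running in the direction $(-1)^{r+k}(e_1-e_2)$.

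\begin{definition}
A layer at height $k$ is \emph{neutral} if all its cross edges have the default orientation.
\end{definition}

In a neutral layer each vertex has one incoming and one outgoing cross edge, so each column keeps its direction. Hence there is exactly one neutral layer at height $k$ with a given bottom pattern, and its top pattern is the same. Its flux is zero. The \emph{reference state} $R$ consists of $N$ neutral layers with pattern $(-1)^{x_1+x_2}$, and $\cC$ is the class of $R$.

The automorphism $a(x,k)\leftrightarrow b(-x,-k)$ turns the lattice upside down and preserves the default orientation. Statements about neutral layers below a slab therefore hold equally for neutral layers above it.

\begin{example}\label{frozen}
Direct $Z(r,k)$ along $e_1-e_2$ for $0\le r<L/2$ and along $e_2-e_1$ for the other $r$, regardless of $k$. Direct each column uniformly: upward if $x_1+x_2=0$, downward if $x_1+x_2=L/2$, and arbitrarily otherwise, with half of all columns pointing up. These states have zero flux.

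The two rungs of a hexagon point the same way, except in diagonal ladders with $x_1+x_2\in\{0,L/2\}$. There the two columns point the same way. So no hexagon is directed, and we obtain $\binom{L^2-2L}{L^2/2-L}$ frozen states in $\Omega_0$.
\end{example}

\section{Local Moves: Flips and Hops}\label{hops}

Consider a single layer. Call a vertex \emph{positive} if its vertical edge points towards it, and \emph{negative} otherwise. Within the honeycomb, outdegree minus indegree is $+1$ at positive vertices and $-1$ at negative ones.

\begin{definition}
Let $a\to b\to a'$ be a directed path in the honeycomb from a positive lower vertex to a negative lower vertex. A \emph{hop} reverses this path and the vertical edges at $a$ and $a'$.
\end{definition}

A hop leaves the top pattern unchanged and exchanges two signs of the bottom pattern, at sites differing by $\pm e_1$, $\pm e_2$ or $\pm(e_1-e_2)$. It reverses four edges of a hexagon whose other two edges lie in the layer below.

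All bounds in this section are independent of $L$. This will be needed for item (c).

\begin{lemma}\label{push}
A simple directed path of length $2n$ in the honeycomb, from a positive lower vertex to a negative lower vertex, can be reversed by $n$ hops. Only the signs of its two ends change.
\end{lemma}

\begin{proof}
For $n>1$, split the path at an intermediate lower vertex $w$ and use induction. If $w$ is negative, reverse the first part, which makes $w$ positive, and then the second. If $w$ is positive, use the opposite order.
\end{proof}

\begin{lemma}\label{reach}
For each $\ell$ there is $\rho$ with the following property. In a layer with $\ell$-mixed bottom pattern, every vertex is joined by directed paths of length at most $\rho$ in the honeycomb to some negative lower vertex, and from some positive lower vertex.
\end{lemma}

\begin{proof}
Reversing all arrows interchanges the two claims, so we prove the first. Let $U_r$ be the set of vertices reachable from the given vertex in at most $r$ steps, where $r\ge1$. Suppose that $U_r$ contains no negative lower vertex. Let it have $\alpha$ lower and $\beta$ upper vertices, with $o$ honeycomb edges leaving it and $i$ entering it.

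Summing outdegree minus indegree gives $o-i\ge\alpha-\beta$. The honeycomb is bipartite and cubic, so $3(\alpha-\beta)\ge-(o+i)$. Together these give $i\le2o$. Edges leaving $U_r$ start outside $U_{r-1}$, and therefore
\[ o+i\le 3o\le 6\,|U_r\smallsetminus U_{r-1}|. \]
Every vertex of $U_r$ is within undirected distance $2\ell+1$ of a negative lower vertex, and hence of one of these $o+i$ edges. It follows that $|U_r|\le C\,|U_r\smallsetminus U_{r-1}|$ with $C=C(\ell)$. So $|U_r|$ grows exponentially for as long as our supposition holds. Since $|U_r|=O(r^2)$, this bounds $r$.
\end{proof}

\begin{lemma}\label{layer}
Consider a layer with $\ell$-mixed bottom pattern.
\begin{enumerate}
\item It can be taken to any layer which has the same top pattern and differs from it on at most $D$ edges, by a number of hops bounded in terms of $\ell$ and $D$.
\item Any path $u,v,w$ in the honeycomb can be given the orientation $u\to v\to w$ by a number of hops bounded in terms of $\ell$.
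\end{enumerate}
\end{lemma}

\begin{proof}
Discard the top vertical edges and attach the bottom ones to a new vertex $\infty$. We claim that any simple directed cycle $\gamma$ of this graph can be reversed by a number of hops bounded in terms of $\ell$ and the length of $\gamma$.

If $\gamma$ passes through $\infty$, this is Lemma~\ref{push}. If $\gamma$ avoids $\infty$ and contains a positive lower vertex $a$ and a negative lower vertex $a'$, reverse its arc from $a$ to $a'$. This exchanges their signs, so the other arc can be reversed next.

In the remaining case we may assume, by symmetry, that all lower vertices of $\gamma$ are positive. Take a shortest directed path $\delta$ from $\gamma$ to a negative lower vertex, running from $y$ to $z$. Its length is at most $\rho$. Let $a$ be the first lower vertex after $y$ on $\gamma$. Reverse the path which follows $\gamma$ from $a$ to $y$ and then follows $\delta$. Now $z$ is positive and $a$ is negative. Reverse the path which returns along $\delta$ from $z$ to $y$ and then follows $\gamma$ to $a$. This restores $\delta$ and completes the reversal of $\gamma$, proving the claim.

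We apply the claim boundedly many times, using Lemma~\ref{mixed} to control the bottom pattern. For item (1), the edges on which the two layers differ, oriented as in the first layer, are balanced at every vertex. They decompose into simple directed cycles of total length at most $D$, which we reverse in turn.

For item (2), Lemma~\ref{reach} shows that each honeycomb edge lies on a simple directed cycle of length at most $2\rho+3$. If necessary, reverse such a cycle to obtain $u\to v$. If the other edge now points from $w$ to $v$, reverse a short simple directed cycle through it. That cycle enters $v$ only once, so it does not use the edge $u\to v$.
\end{proof}

A \emph{free move} on a slab is either a flip or a hop in its lowest layer.

\begin{prop}\label{film}
For all $h,\ell,D$ there is $K$ with the following property. Let $P,P'$ be slabs of height $h$ with the same top pattern, differing on at most $D$ edges. If all patterns of $P$ are $\ell$-mixed, then at most $K$ free moves take $P$ to $P'$.
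\end{prop}

\begin{proof}
Number the layers from $1$ to $h$, going up. Free moves preserve the sum of each pattern. By Lemma~\ref{mixed}, after boundedly many of them all patterns are still mixed at a bounded scale.

We show by induction on $j$ that any hop available in layer $j$ can be produced by boundedly many free moves, which change layer $j$ by exactly that hop and do not change higher layers. For $j=1$ the hop is itself a free move. For $j>1$, complete the hop to a hexagon by a path of length two in layer $j-1$. By Lemma~\ref{layer}(2), boundedly many hops in layer $j-1$ orient this path so that the hexagon becomes directed. They do not affect layer $j$, and they can be produced by induction. Now flip the hexagon.

By Lemma~\ref{layer}(1), we can therefore make layer $h$ agree with layer $h$ of $P'$. The layers numbered $h-1$ then have the same top pattern and differ on boundedly many edges. Continue downwards in the same way.
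\end{proof}

\section{Ladders}\label{ladders}

We now show how neutral layers absorb the hops of a slab above them. The first lemma is the usual splitting of a cycle along a chord; compare~\cite{Felsner}.

\begin{lemma}\label{ladder}
Suppose that two rungs of a ladder and the parts of its columns between them form a directed cycle $\gamma$. If each intermediate rung is a directed path, then a sequence of flips reverses $\gamma$ and has no other effect.
\end{lemma}

\begin{proof}
If there is no intermediate rung, $\gamma$ is a hexagon. Otherwise take one, directed from $u$ to $v$. With the arc of $\gamma$ from $v$ to $u$ it forms a directed cycle, which we reverse by induction. The rung now forms a directed cycle with the other arc. Reversing that cycle restores the rung.
\end{proof}

The hypothesis on rungs always holds in a straight ladder. In a diagonal ladder it holds within neutral layers.

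\begin{definition}
Take a neutral layer with pattern $p$, and a rung in it directed from column $y$ to column $x$, where $p(x)=+1$ and $p(y)=-1$. Reverse the path which comes down column $y$ from the top, follows the rung and goes up column $x$. The result is an \emph{exchange layer} of type $(x,y)$.
\end{definition}

An exchange layer has bottom pattern $p$, and its top pattern is $p$ with the signs at $x$ and $y$ interchanged. The default direction of a rung alternates with $k$, so each kind of rung can be used in every second layer.

An exchange can \emph{slide} along its ladder through neutral layers. Indeed, its rung points from $x$ to $y$, and beneath it column $x$ points up and column $y$ points down. Any lower rung directed from $y$ to $x$ completes a directed cycle. Reversing this cycle by Lemma~\ref{ladder} moves the exchange to the lower rung, and the inverse operation moves it up.

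A \emph{letter} is an ordered pair $(x,y)$ of adjacent sites of $G$. It applies to a pattern with $p(x)=+1$ and $p(y)=-1$, and interchanges these signs. A \emph{word} is an initial pattern together with a sequence of letters which apply in succession. It is \emph{closed} if it ends at its initial pattern.

A slab made of neutral layers and exchange layers on straight ladders \emph{spells} a word, read from the bottom up. Any word of length $n$ can be spelled in $2n$ layers. Two slabs on the same layers which spell the same word are joined by flips: slide the exchanges as low as possible, starting with the first.

Suppose that $x,z,y$ is a path in $G$ with $p(x)=+1$ and $p(y)=-1$. The word
\[ [x,z,y]=\begin{cases}(x,z)(z,y)&\text{if }p(z)=-1,\\ (z,y)(x,z)&\text{if }p(z)=+1\end{cases} \]
interchanges the signs at $x$ and $y$ and leaves the sign at $z$ unchanged.

\begin{lemma}\label{split}
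Consider an exchange layer of type $(x,y)$ whose rung is diagonal and passes through column $z$, with two neutral layers above it. Flips turn these three layers into a slab spelling $[x,z,y]$.
\end{lemma}

\begin{proof}
Let the exchange be at height $k$. Its rung consists of two straight rungs, now directed from $x$ to $z$ and from $z$ to $y$, against their default. Above them, column $x$ points down and column $y$ points up.

If $p(z)=-1$, consider the cycle which goes from $z$ to $y$ at height $k$, up column $y$, back to $z$ at height $k+2$, and down column $z$. It is directed. Reversing it leaves an exchange $(x,z)$ at height $k$ and an exchange $(z,y)$ at height $k+2$.

If $p(z)=+1$, use instead the cycle which goes from $x$ to $z$ at height $k$, up column $z$, back to $x$ at height $k+2$, and down column $x$. This leaves $(z,y)$ at height $k$ and $(x,z)$ at height $k+2$.
\end{proof}

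Call two words \emph{equivalent} if they are related by the following replacements of consecutive letters:
\begin{enumerate}
\item[(R1)] $(x,y)(y,x)$ may be deleted or inserted;
\item[(R2)] letters with no site in common may be commuted;
\item[(R3)] $[x,z,y]$ may be replaced by $[x,z',y]$ when $x,z,y,z'$ go around a unit square of $G$.
\end{enumerate}

\begin{prop}\label{realize}
Suppose that two words are equivalent through words of length at most $n$. Then any two slabs which spell them, and occupy the same $2n+10$ or more layers, are joined by flips.
\end{prop}

\begin{proof}
It is enough to treat one replacement. Slide the earlier letters down and the later letters up, leaving at least ten layers in which to work.

For (R1), the two reversed rungs and the columns between them form a directed cycle. Reversing it makes all these layers neutral. For (R2), neither exchange affects the ladder of the other, so one can slide past the other. For (R3), use Lemma~\ref{split} backwards to turn $[x,z,y]$ into a diagonal exchange. Slide it along its ladder to a rung through $z'$, and apply Lemma~\ref{split} again.
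\end{proof}

\section{Words}\label{words}

The \emph{winding} of a word is the vector in $\ZZ^2$ which counts, with signs, its letters crossing each seam. A slab spelling the word has flux equal to twice the winding. We show that a closed word is determined up to equivalence by its initial pattern and its winding.

\begin{lemma}\label{planar}
Let $S$ be a planar square grid contained in $G$. Every closed word which uses only edges of $S$ is equivalent to the empty word, through words which use only edges of $S$.
\end{lemma}

\begin{proof}
For an edge $e$, let the symbol $s_e$ stand for the letter on $e$ when the two signs differ, and for the empty word when they agree. A string of symbols thus defines a word from every initial pattern. We identify two strings if they define equivalent words from every pattern.

By (R1) and (R2), $s_e^2=1$, and $s_es_f=s_fs_e$ for disjoint $e$ and $f$. Let $e,f$ be the edges of a path $x,z,y$. If $p(x)=p(y)$, both $s_es_fs_e$ and $s_fs_es_f$ reduce to the empty word by (R1). If $p(x)=+1$ and $p(y)=-1$, both give $[x,z,y]$, and the opposite case is symmetric. Hence
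\[ s_es_fs_e=s_fs_es_f. \]
If $e,f$ and $e',f'$ are the two paths between opposite corners of a unit square, (R3) gives $s_es_fs_e=s_{e'}s_{f'}s_{e'}$. So the symbol of any side of a unit square can be expressed through those of the other three.

Take the Hamiltonian path of $S$ which runs along its rows in alternating directions. Proceeding square by square between consecutive rows, we express the symbol of every edge of $S$ through symbols on this path. The latter satisfy the Coxeter relations of the symmetric group. Therefore a string depends only on the permutation of sites which it induces.

The permutation of a closed word preserves its initial pattern, so it is a product of transpositions of sites with equal signs. Each such transposition is represented by a string $us_eu^{-1}$ in which $s_e$ meets two equal signs. The corresponding word reduces to the empty word by (R1).
\end{proof}

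\begin{prop}\label{erase}
Every closed word with zero winding is equivalent to the empty word. If its length is at most $K$, the intermediate words can be taken of length at most $n(K)$, independently of $L$.
\end{prop}

\begin{proof}
We may assume that the initial pattern $p_0$ is not constant. Let $\pi$ be the group of closed words at $p_0$, up to equivalence. Call a word \emph{planar} if it uses no seam edge. Any two patterns with the same sum are joined by a planar word, which is unique up to equivalence by Lemma~\ref{planar}.

A letter $(x,y)$ applied to a pattern $p$ thus defines an element $c(x,y,p)\in\pi$: precede and follow it by planar words from and to $p_0$. A closed word at $p_0$ is the product of the elements defined by its letters. These elements are trivial except on the seams.

Let $\{x,y\}$ be a seam edge. The grid obtained by removing the seams remains connected when $x$ and $y$ are deleted, since they lie on opposite sides and $L\ge4$. So the signs at the other sites can be rearranged arbitrarily by planar letters which commute with $(x,y)$. It follows that $c(x,y,p)=c(x,y)$ does not depend on $p$. Also $c(y,x)=c(x,y)^{-1}$.

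Apply (R3) to each unit square, with a pattern for which $p(x)=+1$, $p(y)=-1$ and $p(z)=p(z')$. Such a pattern exists because one of the signs occurs at least three times. The squares which meet only the $i$-th seam show that all letters crossing it in the direction $e_i$ define the same element $c_i$. The square which meets both seams gives $c_1c_2=c_2c_1$. A closed word of winding $(n_1,n_2)$ therefore equals $c_1^{n_1}c_2^{n_2}$, which proves the first claim.

For $L\le K+1$ there are only finitely many words of length at most $K$, so the second claim holds for these $L$. Let $L>K+1$. Using (R2), sort the letters according to the connected components of the set of edges which the word uses. Each resulting subword is closed and lies in a planar grid with $K+1$ sites on a side. Erase it within that grid by Lemma~\ref{planar}. Up to translation, there are finitely many possibilities for the subword and for the pattern on the grid.
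\end{proof}

\section{Connectivity}\label{conn}

The next theorem is item (a) of Theorem~\ref{main}, with a uniform bound on the number of layers.

\begin{theo}\label{replace}
For all $h,\ell,D$ there is $m=m(h,\ell,D)$, independent of $L$, with the following property. Let $P,P'$ be slabs of height $h$ with the same bottom pattern, the same top pattern and the same flux. Assume that they differ on at most $D$ edges and that all patterns of $P$ are $\ell$-mixed. If $m$ neutral layers are attached below both slabs, or above both, the resulting slabs are joined by flips.
\end{theo}

\begin{proof}
By symmetry, assume that the neutral layers are below, and call them the \emph{base}. Proposition~\ref{film} gives at most $K$ free moves from $P$ to $P'$. We imitate them by flips, in such a way that the base always spells a word. Initially this word is empty.

Flips of the slab need no modification. Consider a hop whose path comes up column $x$ and returns down column $y$. Slide the letters of the base down, so that its top ten layers are neutral. The path of the hop contains a rung of the ladder between $x$ and $y$. In the neutral layers, choose a rung of that ladder directed from $y$ to $x$, with at least two neutral layers above it. These two rungs bound a directed cycle, which we reverse by Lemma~\ref{ladder}. This performs the hop and creates one exchange layer in the base. If the ladder is diagonal, apply Lemma~\ref{split}. In either case the word has gained at most two letters.

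At the end, $P'$ lies on a base spelling a word of length at most $2K$. The word is closed, because $P$ and $P'$ have the same bottom pattern. Its winding is zero, because flips preserve the total flux and $\Flux(P)=\Flux(P')$. By Propositions~\ref{erase} and~\ref{realize}, flips make the base neutral again. All of this fits in $m=2\max\{2K,n(2K)\}+10$ layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Equality of flux is necessary, since neutral layers have zero flux. Conversely, all patterns of the two slabs have the same sum, so none is constant. Apply Theorem~\ref{replace} with $\ell=L$ and with $D$ equal to the number of edges of a slab.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Fix $L$. All patterns in this proof have sum zero, and all constants depend only on $L$.

Any two patterns are joined by a planar word. So there is $h_0$ such that any two patterns are joined by a slab of height $h_0$ and flux zero, which we call a \emph{connector}. Put $M=8h_0L$. By inserting letters on the seams between planar words, we obtain closed words of any winding. So there is $h_1$ such that, for each pattern $p$ and each $f\in(2\ZZ)^2$ with $\|f\|_\infty\le M$, some slab of height $h_1$ goes from $p$ to $p$ and has flux $f$. We call it a \emph{carrier} of $f$.

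By Theorem~\ref{replace}, there is $m_0$ for which the following \emph{replacement} can be made by flips. A slab of height at most $h_1+4h_0$, with $m_0$ neutral layers directly below or directly above it, may be replaced by any slab with the same height, end patterns and flux. Put $m=2m_0+h_1+4h_0+1$.

A slab $B$ of height at most $4h_0$ can be \emph{passed down} through a run of at least $2m_0+1$ neutral layers. To do so, repeatedly replace a neutral layer followed by $B$ with $B$ followed by a neutral layer. At each step, at least $m_0$ of the other neutral layers lie on one side.

We now proceed in three steps.

\medskip\noindent\emph{Step 1: making all layers neutral.}
Take a state in $\Omega_0$ with a run of at least $m$ neutral layers. The other layers form a slab $W$ with equal end patterns and zero flux. If its height is at most $4h_0$, replace it by neutral layers. Otherwise it suffices, by induction, to lengthen the run.

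Cut $W$ into \emph{blocks} of heights between $2h_0$ and $4h_0$. Their fluxes have norm at most $4h_0L$ and add up to zero. The Steinitz lemma~\cite{GS} says that vectors of norm at most one in a $d$-dimensional normed space, with sum zero, can be ordered so that all partial sums have norm at most $d$. So we can list the blocks in an order for which all partial sums of their fluxes have norm at most $M$.

Regard the top $h_1$ layers of the run as a carrier of $0$. Going around the torus we then see a neutral run, the carrier, and the blocks. Let $B$ be the block directly above the carrier, and let $f$ be the flux of the carrier. We use two operations.
\begin{itemize}
\item \emph{Advance.} Replace the carrier followed by $B$ with $B$ followed by a carrier of $f$. Then pass $B$ down through the neutral run. The next block is now directly above the carrier.
\item \emph{Absorb.} If $\|f+\Flux(B)\|_\infty\le M$, replace the carrier followed by $B$ with neutral layers, a carrier of $f+\Flux(B)$ and a connector, in that order. The connector takes the place of $B$ as a block, and the neutral run gains at least $h_0$ layers.
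\end{itemize}
Advancing around the torus brings any block next to the carrier. So we can absorb the original blocks in the listed order. The carrier then has flux zero, and we replace it by neutral layers. The run is now longer than before.

\medskip\noindent\emph{Step 2: changing the pattern.}
Suppose that all $N\ge m$ layers are neutral, with pattern $p$, and let $p'$ be the checkerboard pattern. Replace $2h_0$ layers by a connector from $p$ to $p'$ followed by a connector from $p'$ to $p$. Pass the first connector down through all the neutral layers. These now have pattern $p'$, and the connectors are adjacent again, in the opposite order. Replacing them by neutral layers gives $R$. This proves the first claim of item (b).

\medskip\noindent\emph{Step 3: counting.}
Let $T$ be the matrix whose entry $T_{pq}$ is the number of layers with bottom pattern $p$ and top pattern $q$. It is irreducible, because connectors exist. Let $\lambda$ be its Perron eigenvalue.

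The nonnegative matrix $T^m-I$ counts slabs of height $m$ which are not entirely neutral. It has a positive eigenvector with eigenvalue $\lambda^m-1$. Cutting the torus into slabs of height $m$ and a remainder, we obtain
\[ |\Omega_0\smallsetminus\cC|\le C\,(\lambda^m-1)^{N/m}. \]

On the other hand, there are at least $\lambda^h$ slabs of height $h=N/2-h_0$, and $O(N^2)$ possibilities for their end patterns and flux. So some family of at least $c'\lambda^{N/2}/N^2$ slabs has the same end patterns and flux. Choose two members of this family, reverse all arrows of the second, and join them around the torus by two connectors. The result has zero flux. Hence $|\Omega_0|\ge(c')^2\lambda^N/N^4$, and the second claim follows.
\end{proof}

\section{Entropy}\label{entropy}

Write $\varepsilon(H)$ for the number of Eulerian orientations of a graph $H$, and $v(H)$ for its number of vertices. We use the following theorem of Bencs, Borb\'enyi and Csikv\'ari~\cite{BBC}: if a sequence of graphs $H_n$ with bounded even degrees converges in the sense of Benjamini and Schramm, then $\log\varepsilon(H_n)/v(H_n)$ converges. The graphs need not be connected.

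Interleaving sequences shows that the limit is the same for all such sequences converging to the infinite diamond lattice. This number $s$ is the residual entropy. In particular,
\begin{equation}\label{total}
\log|\Omega|=(s+o(1))\,2L^2N\qquad\text{as }L,N\to\infty.
\end{equation}

For even $n<\min\{L,N\}$, an \emph{$n$-box} is the subgraph spanned by the $2n^3$ vertices with $0\le x_1,x_2,k<n$, or a translate of it by a vector with even coordinates. The state $R$ looks the same in all $n$-boxes.

\begin{lemma}\label{box}
An $n$-box has a spanning subgraph $Q_n$ which contains all but $O(n^2)$ of its edges, and on which $R$ restricts to an Eulerian orientation.
\end{lemma}

\begin{proof}
In $R$, the zigzags $Z(r,k)$ and $Z(r,k+1)$ run in opposite directions. Corresponding vertices are joined by column paths of length two, which point alternately up and down. For $t\in\{1,3\}$, consider the directed cycles which start on a downward column, follow $t$ edges of $Z(r,k)$, go up, return along $Z(r,k+1)$, and come down.

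A cross edge which starts on a downward column lies on three of these cycles as part of the lower zigzag, and on one as part of the upper zigzag. For the other cross edges the numbers are one and three. Each column path of length two is a side of two cycles, and each column edge belongs to two such paths. So every edge lies on exactly four cycles.

Give weight $1/4$ to each of these cycles contained in the box. Their sum is a circulation on the box, directed as $R$, with values in $[0,1]$. It equals $1$ except within bounded distance of the boundary. By the integrality theorem for circulations, there is a circulation on the box with values in $\{0,1\}$ which equals $1$ wherever this one does. Let $Q_n$ consist of the edges with value $1$.
\end{proof}

The graphs $Q_n$ have even degrees and converge to the diamond lattice, so
\begin{equation}\label{boxes}
\log\varepsilon(Q_n)=(s+o(1))\,2n^3\qquad\text{as }n\to\infty.
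\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Fix an even $n$ and an even $m\ge m(n,4n,4n^3)$, in the notation of Theorem~\ref{replace}. Reserve the layers $0,\dots,m-1$. Above them, take $\lfloor(N-m)/n\rfloor$ consecutive slabs of height $n$. In each slab, place $\lfloor L/n\rfloor^2$ disjoint $n$-boxes in a square array which avoids the seams.

Choose an Eulerian orientation of $Q_n$ in every box, and orient all other edges as in $R$. Different choices give different ice states. We claim that they all belong to $\cC$.

Start from $R$ and change one box at a time, treating the slabs from the top down. Each change involves at most $4n^3$ edges, and preserves the end patterns and the flux of its slab. It is a circulation supported in one box. So, at every level, the sum of the pattern over the $n\times n$ square of sites of each box remains zero. All patterns therefore stay $4n$-mixed. Finally, the $m$ layers below the slab have not been changed and are neutral. By Theorem~\ref{replace}, each change can be made by flips, which proves the claim.

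Consequently
\[ \log|\cC|\ \ge\ \Big\lfloor\frac Ln\Big\rfloor^2\Big\lfloor\frac{N-m}{n}\Big\rfloor\log\varepsilon(Q_n). \]
Since $m$ does not depend on $L$ or $N$,
\[ \liminf_{L,N\to\infty}\frac{\log|\cC|}{2L^2N}\ \ge\ \frac{\log\varepsilon(Q_n)}{2n^3}. \]
Let $n\to\infty$ and compare \eqref{boxes} with \eqref{total}.
\end{proof}

\section{Final Remarks}

The hypothesis in item (a) that the patterns are not constant cannot be removed. If all vertical edges point up, no hexagon meeting two layers is directed, and each layer conserves its own flux.

Item (b) relies on finding neutral layers in a typical state, which requires $N$ to be very large compared with $L$. We conjecture that $|\cC|/|\Omega_0|$ tends to $1$ for $L=N$ as well. By item (b), it would be enough to show that flips can create a sufficiently long neutral run from a typical state.

The strongest form of the question in~\cite{HFB} also remains open: is every state of zero flux either frozen or in $\cC$? We have no counterexample.

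Finally, the recursion in Proposition~\ref{film} may produce very long sequences of flips. It would be interesting to know whether the diameter of $\cC$, and the mixing time of random flips on it, are polynomial in the volume.

\end{document}
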